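\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}

\title{Instance Optimal Sparse Phase Retrieval\\ at and below the Quadratic Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sparse recovery algorithm is instance optimal if its error on every signal is controlled by the distance from that signal to the $s$-sparse vectors. Chen and Maleki proved this property for an efficient phase retrieval algorithm with $\tilde O(s^3)$ Gaussian measurements, and asked whether fewer suffice. We show that, for every $1\le r\le s$, an algorithm running in time $n^{O(r)}$ is instance optimal with $O\big(\frac{s^2}{r}\log(1+\frac{nr}{s^2})\big)$ measurements, uniformly over all signals in $\R^n$ and all additive noise. The case $r=1$ gives $O(s^2\log(1+n/s^2))$ in polynomial time. To our knowledge this improves the best previous bound even for one fixed, exactly sparse signal. For signals with a constant share of their energy in the largest $\sqrt s$ entries, $O(s\log\frac{en}{s})$ measurements suffice in polynomial time. We prove a lower bound of the same order as our tradeoff for statistics built from $r$ columns of the design at a time. We also show that the unmodified algorithm of Chen and Maleki needs only $O(s^2\log\frac{en}{s})$ measurements, and we answer their question on one-bit compressed sensing by removing the logarithmic loss in the model error.
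\end{abstract}

\noindent\textit{Mathematics Subject Classification (2020).} Primary 94A12; Secondary 60B20, 68Q87.

\smallskip
\noindent\textit{Keywords.} sparse phase retrieval; instance optimality; time--sample tradeoff; one-bit compressed sensing

\section{Introduction}
Let $A\in\R^{m\times n}$ have independent $N(0,1)$ entries. Sparse phase retrieval (SPR) asks for an approximately sparse $x\in\R^n$ given $y=|Ax|$, with error measured by $\dist(u,v)=\min\{\|u-v\|_2,\|u+v\|_2\}$. Write $x_{[s]}$ for the best $s$-term approximation of $x$. A decoder is $(\ell_2,\ell_1)$-instance optimal of order $s$ if
\begin{equation}\label{iop}
\dist(\hat x,x)\le \frac{C}{\sqrt s}\|x-x_{[s]}\|_1,\qquad\forall x\in\R^n .
\end{equation}
One matrix must serve all signals, including those chosen after it is drawn.

Gao, Wang and Xu \cite{GWX} obtained \eqref{iop} with $m\gtrsim s\log(en/s)$ by a nonconvex program for which no efficient solver is known. Chen and Maleki \cite[Theorem 3.1]{CM} obtained it for an efficient method, bounded thresholded amplitude flow (\texttt{BTAF}), under
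\begin{equation}\label{cubic}
m\gtrsim s^3\log\Big(\frac{en}{s}\Big)\log^2\Big(\frac{em}{s\log(en/s)}\Big),
\end{equation}
and left open whether the cubic dependence can be reduced. We consider a broader question:
\begin{center}
\textit{How many measurements does instance optimal phase retrieval need within a given running time?}
\end{center}

\subsection{Main Contributions}
\begin{itemize}
\item Our main result (Theorem \ref{thm:main}) achieves \eqref{iop}, with stability under adversarial noise, in time $n^{O(r)}$ from
\begin{equation}\label{trade}
m\gtrsim\frac{s^2}{r}\log\Big(1+\frac{nr}{s^2}\Big)
\end{equation}
measurements, for any integer $1\le r\le s$. At $r=1$ this is $s^2\log(1+n/s^2)$. At $r=s$ it is the sample size of \cite{GWX}.
\item With $m\gtrsim s\log(en/s)$, the same error bound holds in polynomial time, uniformly over signals whose largest $\lceil\sqrt s\rceil$ entries carry a constant share of the energy (Theorem \ref{thm:head}).
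\item \texttt{BTAF} itself is instance optimal once $m\gtrsim s^2\log(en/s)$ (Theorem \ref{thm:btaf}).
\item For $r\le cs$, below a small multiple of \eqref{trade}, no sum of functions of $y$ and $r$ columns of $A$ separates phaseless measurements of a sparse signal from independent noise (Theorem \ref{thm:lower}).
\item In one-bit compressed sensing, we remove the logarithmic factor from the model error in \cite[Theorem 4.1]{CM}. The proof also removes a factor $\sqrt{\log(m/s)}$ from the statistical error (Theorem \ref{thm:onebit}).
\end{itemize}

\subsection{Related Works}
\paragraph{Sparse phase retrieval.} For a fixed $s$-sparse signal, the standard polynomial-time sample size is $s^2\log n$ \cite{LV,CLM,WZGAC}, and $O(n)$ measurements suffice without sparsity \cite{CL}. A uniform result stronger than \eqref{cubic} can be extracted from Chen, Chi and Goldsmith \cite{CCG}. Their semidefinite program recovers all approximately $k$-sparse covariance matrices from $O(k\log(n^2/k))$ quadratic measurements. Applying it to $xx^\top$ with $k=s^2$ and taking the leading eigenpair gives \eqref{iop}. We therefore regard
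\begin{equation}\label{best}
m\asymp\min\{n,\ s^2\log(en/s)\}
\end{equation}
as the benchmark, and compare with it in Remark \ref{rem:compare}. Xu, Dong and Wang \cite{XDW} and Xu, Zhang and Wang \cite{XZW} showed that $O(s\log n)$ measurements suffice for a fixed, exactly sparse signal whose energy is concentrated on $\sqrt s$ entries. Theorem \ref{thm:head} uses their condition and gives a uniform, instance optimal conclusion.

\paragraph{Sparse PCA.} A logarithm of $n/s^2$ appears in the analysis of covariance thresholding \cite{DM}. Trading time for samples by enumerating small subsets goes back to \cite{AKS} for planted cliques and to \cite{DKWB,HSV} for sparse PCA. Novikov \cite{Nov} combined the two and obtained the scaling \eqref{trade} for a fixed spike in the Gaussian Wishart and Wigner models. Our initialization follows his plan of enumerating sparse probes, screening coordinates, and solving a smaller spectral problem. In those models the Gaussian noise is independent of the spike, and further perturbations must be small in every entry or column. Here the signal and the noise may be arbitrary functions of $A$. Our contribution is an analysis that tolerates this dependence with no loss in the sample size (Theorem \ref{thm:screen} and Lemma \ref{lem:regular}).

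\paragraph{Computational barriers.} Arpino and Venkataramanan \cite{AV} gave low-degree evidence for a quadratic barrier in SPR. We use a column-wise version of coordinate degree (see \cite{Kun}), which yields the logarithm in \eqref{trade} as well.

\paragraph{One-bit compressed sensing.} The uniform error over sparse unit vectors is at least of order $s/m$ for large $m$ \cite{JLBB}. The best bound we know for an efficient algorithm is $\frac sm\log(\frac{mn}{s^2})\sqrt{\log(m/s)}$ \cite{MM,CY}, and the recent works \cite{MMu,CM} build on it.

\subsection{Notation and Overview}
We largely keep the notation of \cite{CM}. The rows of $A$ are $a_i^\top$. Positive constants $C,c$, and those hidden in $\lesssim$, are universal unless stated otherwise. The $k$-sparse vectors form $\Sigma^n_k$, and the unit ones form $\Sigma^{n,*}_k$. We write $H_k(u)=u_{[k]}$ and $\|u\|_{2,k}=\|u_{[k]}\|_2$, reading $k$ as $n$ if $k>n$. The vector $u_T$ is $u$ with its entries outside $T$ set to zero. Ties are broken by any fixed rule, $\sign(0)=1$, and normalizing the zero vector returns $e_1$. The two measures of model error are
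\[
\delta_s(x)=\|x-x_{[s]}\|_2,\qquad \tau_s(x)=\sum_{j\ge1}\|x_{[(j+1)s]}-x_{[js]}\|_2 .
\]
With $\cK=\conv(\Sigma^{n,*}_s)$, we have
\begin{equation}\label{tau}
\delta_s(x)\le\tau_s(x),\qquad x-x_{[s]}\in\tau_s(x)\cK,\qquad \tau_{2s}(x)\le \|x-x_{[s]}\|_1/\sqrt s .
\end{equation}
For the last bound, compare the $\ell_2$ norm of each sorted block of size $s$ with the $\ell_1$ norm of the preceding block.

A \emph{sparse $\theta$-net} of $\Sigma^{n,*}_k$, for $\theta\le1$, is a union of minimal $\theta$-nets of the unit spheres of the $k$-dimensional coordinate subspaces. It has at most $(en/k)^k(3/\theta)^k$ points. Each point of $\Sigma^{n,*}_k$ differs from a net point by a $k$-sparse vector of norm at most $\theta$.

\paragraph{Overview.} Section \ref{sec:frame} gives the deterministic framework. Sections \ref{sec:spr} and \ref{sec:onebit} treat phaseless and one-bit measurements, and Section \ref{sec:end} concludes. Proofs are in the appendices.

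\section{Deterministic Framework}\label{sec:frame}
Fix integers $1\le r\le p\le s\le n$, and set
\[
L=\lceil p/r\rceil,\qquad k=\min\{n,\ s+pL\}.
\]
We wish to estimate $z\in\Sigma^{n,*}_s$ from a symmetric matrix $M=zz^\top+E$. The parameter $p$ is the number of leading entries of $z$ on which we rely. The choice $p=s$ imposes no assumption on $z$.

\subsection{Screening by Sparse Probes}
The set of probes is
\[
\cP_r=\big\{b/\|b\|_2:\ b\in\mathbb Z^n\setminus\{0\},\ \|b\|_0\le r,\ \|b\|_1\le2r\big\}.
\]
At most $2^r\binom{3r}{r}\le16^r$ probes are supported in a given set of size at most $r$, so $|\cP_r|\le(16en/r)^r$. The procedure $\texttt{Screen}(M)$ has three steps.
\begin{enumerate}
\item For each $u\in\cP_r$, let $T_u$ index the $k$ entries of $Mu$ that are largest in magnitude.
\item Among these sets, choose $T$ to maximize the top eigenvalue of the principal submatrix $M_{T,T}$. Let $v\in\R^n$ be a corresponding unit eigenvector, padded with zeros.
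\item Return $\hat v=H_s(Mv)/\|H_s(Mv)\|_2$.
\end{enumerate}
For $r=1$ the probes are $\pm e_j$, so Step 1 scans the columns of $M$.

\subsection{From Regular Perturbations to Accurate Initialization}
A \emph{frame} is a tuple $(S,u_1,\dots,u_L)$ of the following form. The set $S\subset[n]$ has size $p$ and is cut, in increasing order, into blocks $R_1,\dots,R_L$ of size $r$, the last possibly smaller. Each $u_\ell\in\cP_r$ is supported in $R_\ell$. In particular, the $u_\ell$ are orthonormal.

\begin{definition}\label{def:reg}
A matrix $E\in\R^{n\times n}$ is $\epsilon$-regular if
\begin{enumerate}
\item[(i)] $|v^\top Ev'|\le\epsilon$ for all $v,v'\in\Sigma^{n,*}_k$; and
\item[(ii)] either $k=n$, or $\sum_{\ell=1}^L\|(Eu_\ell)_S\|_2^2\le\epsilon^2$ for every frame.
\end{enumerate}
\end{definition}

\begin{theorem}[Accuracy of \texttt{Screen}]\label{thm:screen}
Let $\alpha\in(0,1]$ and $\epsilon\le\alpha^2/8$. Suppose that $z\in\Sigma^{n,*}_s$ has $\|z_{[p]}\|_2\ge\alpha$, that $M$ is symmetric, and that $M-zz^\top$ is $\epsilon$-regular. Then $\dist(\texttt{Screen}(M),z)\le8\epsilon/\alpha$.
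\end{theorem}
\begin{proof}See Appendix \ref{app:screen}.\end{proof}

\section{Sparse Phase Retrieval}\label{sec:spr}
We observe $y=|Ax|+\xi$, where $A$ is Gaussian and $\xi\in\R^m$ is arbitrary.

\subsection{Algorithm}
\paragraph{Initialization.} Let $\phi(t)=\min\{|t|,2\}$. For a unit vector $z$ and $\lambda>0$, rotation invariance and the Gaussian identity $\E[f(g)(g^2-1)]=\E[gf'(g)]$ give
\begin{equation}\label{pop}
\E\big[\phi(a_i^\top z/\lambda)(a_ia_i^\top-I_n)\big]=\gamma_\lambda zz^\top,\qquad \gamma_\lambda=\lambda^{-1}\sqrt{2/\pi}\,(1-e^{-2\lambda^2}).
\end{equation}
Note that $\gamma_1>1/2$, and that $\gamma_\lambda>1/8$ for $\lambda\in[1/2,2]$. For weights $w\in[0,2]^m$, put
\[
M_w=\frac1{\gamma_1m}\sum_{i=1}^mw_i(a_ia_i^\top-I_n).
\]

\paragraph{Refinement.} We use the projected iteration of \cite{CM}, with the amplitude gradient
\[
h_y(u)=\frac1m\sum_{i=1}^m(|a_i^\top u|-y_i)\sign(a_i^\top u)a_i .
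\]
Below, $P_{2\lambda}$ is the projection onto the centered Euclidean ball of radius $2\lambda$.

\begin{algorithm}[ht]
\caption{Screened Amplitude Flow}\label{alg}
\begin{algorithmic}[1]
\Require $A$, $y$, and integers $r\le p\le s$
\State $\lambda=\sqrt{\pi/2}\,\|y\|_1/m$; if $\lambda=0$, return $x_t=0$ for all $t$
\State $w_i=\phi(y_i/\lambda)$ for $i\in[m]$
\State $\hat v=\texttt{Screen}(M_w)$ and $x_0=\lambda\hat v$
\For{$t=0,1,2,\dots$}
\State $x_{t+1}=P_{2\lambda}\big(H_s(x_t-h_y(x_t))\big)$
\EndFor
\Ensure $\{x_t\}_{t\ge0}$
\end{algorithmic}
\end{algorithm}

Counting a $k\times k$ eigenproblem as $O(k^3)$ operations, the initialization costs $O(mn^2+|\cP_r|(nr+k^3))$. Each iteration costs $O(mn)$. The noise level need not be known.

\subsection{Instance Optimality}
\begin{theorem}\label{thm:main}
Let $1\le r\le s\le n$, and run Algorithm \ref{alg} with $p=s$. If
\[
m\gtrsim\frac{s^2}{r}\log\Big(1+\frac{nr}{s^2}\Big),
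\]
then with probability at least $1-Ce^{-cm}$,
\begin{equation}\label{mainbound}
\dist(x_t,x)\le\frac{\|x\|_2}{2^t}+C\tau_s(x)+\frac{C\|\xi\|_2}{\sqrt m}
\end{equation}
for all $x\in\R^n$, $\xi\in\R^m$ and $t\ge0$. For $s=2s_0$, the term $\tau_s(x)$ may be replaced by $\|x-x_{[s_0]}\|_1/\sqrt{s_0}$.
\end{theorem}

This is the case $p=s$, $\alpha=1$ of the next result.

\begin{theorem}\label{thm:head}
Let $1\le r\le p\le s\le n$ and $\alpha\in(0,1]$. There are $C,c>0$, depending only on $\alpha$, such that if
\begin{equation}\label{headm}
m\ge C\Big[s\log\frac{en}s+\frac{p^2}{r}\log\Big(1+\frac{nr}{p^2}\Big)\Big],
\end{equation}
then with probability at least $1-Ce^{-cm}$, Algorithm \ref{alg} satisfies \eqref{mainbound} for all $\xi\in\R^m$, all $t\ge0$, and all $x\in\R^n$ with $\|x_{[p]}\|_2\ge\alpha\|x_{[s]}\|_2$.
\end{theorem}
\begin{proof}Both theorems are proved in Appendix \ref{app:main}.\end{proof}

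\begin{rem}[Comparison with \eqref{best}]\label{rem:compare}
At $r=1$, the sample size is never of larger order than \eqref{best}. It is $o(n)$ whenever $s=o(\sqrt n)$, whereas \eqref{best} is $o(n)$ only for $s=o(\sqrt{n/\log n})$. For $s\le n^{1/2-c}$, the polynomial-time gain over \eqref{best} is an arbitrarily large constant factor, obtained by increasing $r$, and the order remains $s^2\log n$. Taking $r=\lceil s^\kappa\rceil$ with $0<\kappa<1$ gives $O(s^{2-\kappa}\log n)$ measurements in time $\exp(O(s^\kappa\log n))$. Finally, $r=1$ and $p=\lceil\sqrt s\rceil$ reduce \eqref{headm} to $m\gtrsim s\log(en/s)$ in polynomial time.
\end{rem}

The cubic term can also be removed without changing the algorithm of \cite{CM}. Their data matrix $\frac1m\sum_i\min\{y_i,2\lambda\}a_ia_i^\top$ equals $\gamma_1\lambda M_w$ plus a multiple of $I_n$. Hence \texttt{BTAF} differs from Algorithm \ref{alg} only in $\hat v$. It selects the set $\mathcal I$ of the $s$ largest diagonal entries of $M_w$, and takes a top unit eigenvector of $(M_w)_{\mathcal I,\mathcal I}$.

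\begin{theorem}\label{thm:btaf}
If $m\gtrsim s^2\log(en/s)$, then with probability at least $1-Ce^{-cm/s}$, the iterates of \texttt{BTAF} on $y=|Ax|$ satisfy $\dist(x_t,x)\le2^{-t}\|x\|_2+C\tau_s(x)$ for all $x\in\R^n$ and $t\ge0$.
\end{theorem}
\begin{proof}See Appendix \ref{app:btaf}.\end{proof}

\subsubsection{Technical Overview for Theorem \ref{thm:main}}
The proof in \cite{CM} needs each diagonal entry of the data matrix to accuracy $1/s$, and has a uniform error bound of about $\sqrt{s/m}$. This produces $s^3$. Controlling sums of $s$ diagonal entries instead gives Theorem \ref{thm:btaf}. To go further, we use three steps.
\begin{enumerate}
\item \textbf{(Model error as noise)} We regard $y$ as a perturbation of $|Ax_{[s]}|$ with an arbitrary direction. All nets are then taken over exactly sparse vectors.
\item \textbf{(Averaging over probes)} A signal chosen after $A$ may spoil any prescribed probe. However, its support carries $L$ orthonormal probes that together capture a constant share of its energy. Condition (ii) of Definition \ref{def:reg} bounds their total error on the support, so at least one of them screens correctly.
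\item \textbf{(Constant accuracy)} For each frame, condition (ii) tests $E$ on a space of dimension $pL\le k$, and only to constant accuracy. This costs $O(k\log(en/k))$ measurements in total, and it survives a small adversarial change of the weights.
\end{enumerate}

\subsection{Non-Uniform Instance Optimality}
For a fixed signal, \cite[Theorem 3.2]{CM} gives an $(\ell_2,\ell_2)$ bound under $m\gtrsim s^2\log n$. This sample size improves in the same way.

\begin{theorem}\label{thm:fixed}
In Theorems \ref{thm:main} and \ref{thm:head}, if $x$ is fixed before $A$ is drawn, then \eqref{mainbound} holds with $\delta_s(x)$ in place of $\tau_s(x)$, for all $\xi$ and $t$, with probability at least $1-Ce^{-cm}$.
\end{theorem}
\begin{proof}See Appendix \ref{app:main}.\end{proof}

\subsection{A Lower Bound for Local Statistics}
Consider two laws for $(A,y)$, with $A$ Gaussian in both. Under $\mathsf P$, we have $y=|Ax|$, where $x$ is independent of $A$ and uniform among the vectors with exactly $s$ nonzero entries, each equal to $\pm s^{-1/2}$. Under $\mathsf Q$, the $y_i$ are i.i.d.\ $|N(0,1)|$ and independent of $A$. For $m>s$, almost surely no $s$-sparse vector fits the data under $\mathsf Q$. An instance optimal decoder therefore distinguishes the two laws.

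Let $A_T$ denote the columns of $A$ indexed by $T$. Call $f$ \emph{$r$-local} if $f=\sum_{|T|\le r}f_T(A_T,y)$ with arbitrary $f_T\in L^2(\mathsf Q)$.

\begin{theorem}\label{thm:lower}
Let $0<\epsilon\le1/30$ and $1\le r\le\epsilon s/2$. If $m\le\epsilon\frac{s^2}{r}\log(1+\frac{nr}{s^2})$, then every $r$-local $f$ satisfies
\[
(\E_{\mathsf P}f-\E_{\mathsf Q}f)^2\le30\,\epsilon\operatorname{Var}_{\mathsf Q}(f).
\]
\end{theorem}
\begin{proof}See Appendix \ref{app:lower}.\end{proof}

\begin{rem}
The threshold agrees with \eqref{trade} up to a universal constant. This is evidence that the tradeoff is the right one, but it is not a running-time lower bound. An algorithm running in time $n^{O(r)}$ need not be $r$-local, and Algorithm \ref{alg} itself is not. Predictions of low-degree type can also fail \cite{Mao}.
\end{rem}

\section{One-Bit Compressed Sensing}\label{sec:onebit}
\subsection{Algorithm}
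Now $x\in\mathbb S^{n-1}$ and $y=\sign(Ax)$. Put $\Phi(u)=\sqrt{\pi/2}\,m^{-1}A^\top\sign(Au)$, so that $\Phi(x)$ is computable from the data. Normalized binary iterative hard thresholding (\texttt{NBIHT}), as in \cite{MM,CM}, starts at $x_0=e_1$ and iterates
\[
x_{t+1}=\frac{H_s(b_t)}{\|H_s(b_t)\|_2},\qquad b_t=x_t-\Phi(x_t)+\Phi(x).
\]

\subsection{Instance Optimality}
\begin{theorem}\label{thm:onebit}
Let $m\ge s$. With probability at least $1-C(emn/s^2)^{-s}$, \texttt{NBIHT} satisfies
\[
\|x_t-x\|_2\le2\Big(\frac25\Big)^t+\frac{Cs}{m}\log\Big(\frac{emn}{s^2}\Big)+C\tau_s(x),\qquad\forall t\ge0,\ x\in\mathbb S^{n-1}.
\]
\end{theorem}
\begin{proof}See Appendix \ref{app:onebit}.\end{proof}

In \cite[Theorem 4.1]{CM}, the last two terms carry the extra factors $\sqrt{\log(m/s)}$ and $\log(1/\min\{\tau_s(x),1/2\})$. Those factors come from maximizing over all subsets of rows of a given size. We instead bound the contribution of a sign change by a convex function that weights each row by its margin. Convexity reduces the model error to sparse directions, where Bernstein's inequality loses no logarithm.

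\section{Conclusion}\label{sec:end}
Instance optimal phase retrieval is possible in polynomial time from $O(s^2\log(1+n/s^2))$ Gaussian measurements, and additional time reduces this gradually to $O(s\log(en/s))$. We do not know whether $s^{2-c}\,\mathrm{polylog}(n)$ measurements can suffice in polynomial time for all signals when $s\le\sqrt n$. Complex and non-Gaussian designs are also not treated here.

\appendix
\section{Proof for the Deterministic Framework}\label{app:screen}
We use two standard inequalities throughout the appendices:
\begin{equation}\label{ht}
\|H_s(b)-z\|_2\le2\|b-z\|_{2,2s}\quad(z\in\Sigma^n_s),\qquad
\Big\|\frac b{\|b\|_2}-\frac z{\|z\|_2}\Big\|_2\le\frac{2\|b-z\|_2}{\|z\|_2}\quad(z\ne0).
\end{equation}
For the first, let $T=\supp H_s(b)\cup\supp z$ and note that $H_s(b)$ is at least as close to $b_T$ as $z$ is. The second follows from the triangle inequality.

\begin{proof}[Proof of Theorem \ref{thm:screen}]
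Write $E=M-zz^\top$.

\paragraph{Finding a good probe.} We claim that some $u\in\cP_r$ has
\begin{equation}\label{good}
\|z_{T_u}\|_2^2\ge3\alpha^2/4 .
\end{equation}
This is clear if $k=n$, so let $k=s+pL<n$. Let $S$ index the $p$ entries of $z$ largest in magnitude, with blocks $R_1,\dots,R_L$.

Each block supports a probe $u_\ell$ with $\sigma_\ell:=\langle u_\ell,z\rangle\ge\|z_{R_\ell}\|_2/2$. If $z_{R_\ell}=0$, any probe on the block works. Otherwise, let $q=z_{R_\ell}/\|z_{R_\ell}\|_2$ and round the entries of $2\sqrt r\,q$ toward zero. The resulting integer vector $b$ has $\|b\|_2\le2\sqrt r$, $\|b\|_1\le2r$ and $\langle b,q\rangle\ge\sqrt r$, so $u_\ell=b/\|b\|_2$ works. We obtain a frame with $\sum_\ell\sigma_\ell^2\ge\alpha^2/4$.

Write $T_\ell=T_{u_\ell}$. This set contains at least $pL$ indices outside $\supp z$, and on them $Mu_\ell=\sigma_\ell z+Eu_\ell$ agrees with $Eu_\ell$. Condition (i) gives $\|(Eu_\ell)_{T_\ell}\|_2\le\epsilon$, so one of these entries has magnitude at most $\epsilon/\sqrt{pL}$. By the definition of $T_\ell$, so does every entry of $Mu_\ell$ outside $T_\ell$. Since $|S|=p$,
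\[
\sigma_\ell\|z_{S\setminus T_\ell}\|_2\le\epsilon/\sqrt L+\|(Eu_\ell)_S\|_2 .
\]
Squaring, summing and using condition (ii), we get $\sum_\ell\sigma_\ell^2\|z_{S\setminus T_\ell}\|_2^2\le4\epsilon^2$. Thus some $\ell$ has $\|z_{S\setminus T_\ell}\|_2^2\le16\epsilon^2/\alpha^2\le\alpha^2/4$, which proves \eqref{good}.

\paragraph{Estimating the direction.} Test $M$ on the normalization of the vector $z_{T_u}$ in \eqref{good}. By (i), the vector $v$ chosen in Step 2 has $v^\top Mv\ge3\alpha^2/4-\epsilon$. By (i) again, $\langle v,z\rangle^2\ge3\alpha^2/4-2\epsilon\ge\alpha^2/2$. Since $k\ge s$, \eqref{ht} gives
\[
\|H_s(Mv)-\langle v,z\rangle z\|_2\le2\|Ev\|_{2,2s}\le2\sqrt2\,\epsilon .
\]
The second inequality in \eqref{ht} now yields $\dist(\hat v,z)\le4\sqrt2\,\epsilon/|\langle v,z\rangle|\le8\epsilon/\alpha$.
\end{proof}

\section{Proofs for Sparse Phase Retrieval}
We use the following standard facts; see \cite{Ver} for the first three.
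\begin{itemize}
\item (Bernstein) An average of $m$ i.i.d.\ variables with sub-exponential norm $O(1)$ is within $\theta\le1$ of its mean with probability at least $1-2e^{-c\theta^2m}$.
\item (Hanson--Wright) If $\|B\|_F\le1$, then $\langle a_ia_i^\top-I_n,B\rangle$ has sub-exponential norm $O(1)$.
\item If $g\sim N(0,I_n)$, then $\E\|g\|_{2,s}\lesssim\sqrt{s\log(en/s)}$.
\item (\cite[Chapter 9]{FR} and \cite[Lemma 2.1]{PV}) For $\theta\in(0,1/8]$ and $m\ge C_\theta s\log(en/s)$, with probability at least $1-Ce^{-c_\theta m}$,
\begin{equation}\label{rip}
\Big|\frac{\|Au\|_2^2}m-1\Big|\le\theta,\qquad\Big|\sqrt{\frac\pi2}\frac{\|Au\|_1}m-1\Big|\le\theta,\qquad\forall u\in\Sigma^{n,*}_{4s}.
\end{equation}
\end{itemize}
For $d\in\Sigma^n_{2s}$ and $b\in\R^m$, \eqref{rip} implies
\begin{equation}\label{rip2}
\|Ad\|_2\le2\sqrt m\|d\|_2,\quad\|A^\top b\|_{2,2s}\le2\sqrt m\|b\|_2,\quad\|d-\tfrac1mA^\top Ad\|_{2,2s}\le\tfrac18\|d\|_2 .
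\end{equation}
We write $\nu(y,z)=\|y-|Az|\|_2/\sqrt m$ and $\bar z=z/\|z\|_2$.

\subsection{Proofs of Theorems \ref{thm:main}, \ref{thm:head} and \ref{thm:fixed} (Instance Optimal SPR)}\label{app:main}

\subsubsection{Uniform Regularity of the Data Matrix}
\begin{lem}\label{lem:regular}
For each $\epsilon\in(0,1)$ there is $\beta=\beta(\epsilon)>0$ with the following property. If $m\ge C_\epsilon k\log(en/k)$, then with probability at least $1-Ce^{-c_\epsilon m}$, the matrix $M_w-zz^\top$ is $\epsilon$-regular for all $z\in\Sigma^{n,*}_s$ and $w\in[0,2]^m$ such that $\frac1m\sum_i|w_i-\phi(a_i^\top z)|\le\beta$.
\end{lem}
\begin{proof}
We first build a finite family $\mathcal B$ of matrices of Frobenius norm one. It contains $v{v'}^\top$ for all $v,v'$ in a sparse $\frac14$-net of $\Sigma^{n,*}_k$. If $k<n$, it also contains, for each frame, a minimal $\frac12$-net of the unit sphere of
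\[
\Big\{\sum_{\ell=1}^Lv_\ell u_\ell^\top:\ \supp v_\ell\subset S\Big\}.
\]
This space has dimension $pL\le k$. Since the $u_\ell$ are orthonormal, the supremum of $\langle E,B\rangle$ over its unit sphere is $(\sum_\ell\|(Eu_\ell)_S\|_2^2)^{1/2}$. There are at most $\binom np16^{rL}\le(en/p)^p16^{2p}$ frames, so $\log|\mathcal B|\lesssim k\log(en/k)$. Each of the two kinds of net loses a factor of at most two. It therefore suffices to show that $|\langle M_w-zz^\top,B\rangle|\le\epsilon/2$ for all $B\in\mathcal B$.

Put $Q_i=\langle a_ia_i^\top-I_n,B\rangle$ and $\theta=\epsilon/40$. By Hanson--Wright, there is $K=K(\epsilon)\ge1$ with $\E(|Q_i|-K)_+\le\theta$ for every $B\in\mathcal B$. Set $\beta=\epsilon/(32K)$. By \eqref{pop}, Bernstein's inequality and a union bound, with the stated probability,
\[
\Big|\frac1m\sum_i\phi(a_i^\top q)Q_i-\gamma_1\langle qq^\top,B\rangle\Big|\le\theta,\qquad\frac1m\sum_i(|Q_i|-K)_+\le2\theta
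\]
for all $B\in\mathcal B$ and all $q$ in a sparse $\beta$-net of $\Sigma^{n,*}_s$. We may assume \eqref{rip2} as well.

Given $z$ and $w$, take a net point $q$ for $z$ and put $d_i=w_i-\phi(a_i^\top q)$. Then $|d_i|\le2$. Since $\phi$ is $1$-Lipschitz, $\frac1m\sum_i|d_i|\le\beta+\|A(z-q)\|_2/\sqrt m\le3\beta$. From $|d_iQ_i|\le K|d_i|+2(|Q_i|-K)_+$ we get $\frac1m\sum_i|d_iQ_i|\le3\beta K+4\theta$. Finally, $\|zz^\top-qq^\top\|_F\le2\beta$, so
\[
|\langle M_w-zz^\top,B\rangle|\le\gamma_1^{-1}(5\theta+3\beta K)+2\beta\le10\theta+8\beta K=\epsilon/2.\qedhere
\]
\end{proof}

\subsubsection{Local Contraction}
The next lemma is a restricted approximate invertibility condition in the sense of \cite{CM}. Local estimates of this kind are known \cite{Sol,CM}, and we include a proof for completeness.

\begin{lem}\label{lem:raic}
There is a universal $\rho\in(0,1)$ such that, if $m\gtrsim s\log(en/s)$, then with probability at least $1-Ce^{-cm}$,
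\[
\|u-z-h_y(u)\|_{2,2s}\le\tfrac14\|u-z\|_2+2\nu(y,z)
\]
for all $y\in\R^m$ and all $u,z\in\Sigma^n_s$ with $\|u-z\|_2\le\rho\|z\|_2$.
\end{lem}
\begin{proof}
Let $G(g,b)=(2|b|-|g|/\rho)_+$, applied entrywise to vectors. If $G(g,b)>0$, then $|g|\le2\sqrt\rho$ or $|b|>\rho^{-1/2}$. For standard normal $g,b$ with any correlation, Cauchy--Schwarz therefore gives $\E G^2\le4\sqrt3\,(2\sqrt\rho+\rho)^{1/2}$. Fix $\rho$ so that this is at most $2^{-13}$.

Since $G^2\le4b^2$, Bernstein's inequality gives $\|G(Aq,Av)\|_2\le\sqrt m/64$ for all $q,v$ in a sparse $(\rho/400)$-net of $\Sigma^{n,*}_{2s}$, with the stated probability. By \eqref{rip2}, leaving the net changes this norm by at most $(2+1/\rho)\cdot2\sqrt m\,\rho/400\le\sqrt m/64$. Thus
\[
\|G(Aq,Av)\|_2\le\sqrt m/32,\qquad\forall q,v\in\Sigma^{n,*}_{2s}.
\]

Let $d=u-z$ and $J=\{i:\sign(a_i^\top u)\ne\sign(a_i^\top z)\}$. If $J\neq\emptyset$, then $d$ and $z$ are nonzero. For $i\in J$ we have $|a_i^\top z|\le|a_i^\top d|$, hence $|a_i^\top\bar z|\le\rho|a_i^\top\bar d|$, and so $|a_i^\top z|\le\|d\|_2\,G(a_i^\top\bar z,a_i^\top\bar d)$. Consequently $\|(Az)_J\|_2\le\sqrt m\|d\|_2/32$. With $\odot$ the entrywise product,
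\[
h_y(u)=\tfrac1mA^\top\big[Ad+2(Az)_J-(y-|Az|)\odot\sign(Au)\big].
\]
By \eqref{rip2}, $\|d-h_y(u)\|_{2,2s}\le\frac18\|d\|_2+\frac18\|d\|_2+2\nu(y,z)$.
\end{proof}

\begin{lem}\label{lem:refine}
Let $0<c_*\le\rho/8$. Assume \eqref{rip} with $\theta=c_*$ and the conclusion of Lemma \ref{lem:raic}. Run the iteration of Algorithm \ref{alg} from $x_0=\lambda\hat v$, for any $\hat v\in\Sigma^{n,*}_s$. Let $z\in\Sigma^n_s$ and $\nu=\nu(y,z)$.
\begin{enumerate}
\item[(a)] For all $t$, $\dist(x_t,z)\le5\|z\|_2+4\nu$.
\item[(b)] If $\nu<c_*\|z\|_2$, then $|\lambda-\|z\|_2|\le3c_*\|z\|_2$ and $\frac1m\sum_i|w_i-\phi(a_i^\top\bar z)|\le4c_*$.
\item[(c)] If $\nu<c_*\|z\|_2$ and $\dist(\hat v,\bar z)\le\rho/2$, then $\dist(x_t,z)\le2^{-t}\|z\|_2+8\nu$ for all $t$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{rip}, $|\lambda-\|z\|_2|\le c_*\|z\|_2+2\nu$. Together with $\|x_t\|_2\le2\lambda$, this proves (a) and the first part of (b). For the rest, rescale so that $\|z\|_2=1$. Since $\phi$ is even and $1$-Lipschitz,
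\[
\frac1m\sum_i|w_i-\phi(a_i^\top z)|\le\frac{\|y/\lambda-y\|_1}m+\nu=\sqrt{2/\pi}\,|1-\lambda|+\nu\le4c_* .
\]
For (c), choose the sign of $z$ so that $\|\hat v-z\|_2\le\rho/2$. Then $\|x_0-z\|_2\le3c_*+\rho/2\le\rho$. Since $2\lambda\ge1$, the projection $P_{2\lambda}$ does not increase the distance to $z$. It also preserves sparsity. Whenever $\|x_t-z\|_2\le\rho$, Lemma \ref{lem:raic} and \eqref{ht} give
\[
\|x_{t+1}-z\|_2\le\tfrac12\|x_t-z\|_2+4\nu\le\rho .
\]
Induction completes the proof.
\end{proof}

\subsubsection{Completing the Proofs}
The function $\psi(t)=t\log(1+n/t)$ is increasing and concave, with $\psi(0+)=0$. For $0<t\le n$ it satisfies $\psi(t)\le t\log(en/t)\le2\psi(t)$. Since $k\le s+2p^2/r$,
\[
k\log(en/k)\le2\psi(s)+4\psi(p^2/r).
\]
Thus \eqref{headm} meets the sample requirements of Lemmas \ref{lem:regular} and \ref{lem:raic} and of \eqref{rip}. Take $\epsilon=\alpha^2\rho/16$ and $c_*=\min\{\rho/8,\beta(\epsilon)/4\}$, and work on these three events, with $\theta=c_*$ in \eqref{rip}.

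Let $y\in\R^m$, and let $z\in\Sigma^n_s$ satisfy $\|z_{[p]}\|_2\ge\alpha\|z\|_2$. Suppose first that $\nu(y,z)<c_*\|z\|_2$. Then $M_w-\bar z\bar z^\top$ is $\epsilon$-regular by Lemmas \ref{lem:refine}(b) and \ref{lem:regular}. Theorem \ref{thm:screen} gives $\dist(\hat v,\bar z)\le\rho/2$, so Lemma \ref{lem:refine}(c) applies. If instead $\nu(y,z)\ge c_*\|z\|_2$, we use Lemma \ref{lem:refine}(a). In both cases,
\begin{equation}\label{oracle}
\dist(x_t,z)\le2^{-t}\|z\|_2+(5/c_*+8)\,\nu(y,z).
\end{equation}

Now take $y=|Ax|+\xi$ and $z=x_{[s]}$. Then
\[
\dist(x_t,x)\le\dist(x_t,z)+\delta_s(x),\qquad\sqrt m\,\nu(y,z)\le\|A(x-z)\|_2+\|\xi\|_2 .
\]
By \eqref{tau} and \eqref{rip2}, $\|A(x-z)\|_2\le2\sqrt m\,\tau_s(x)$ for all $x$, so \eqref{oracle} proves Theorem \ref{thm:head}. Theorem \ref{thm:main} follows from $s\log(en/s)\le2\psi(s^2/r)$ and \eqref{tau}. For a fixed $x$, Gaussian concentration gives $\|A(x-z)\|_2\le2\sqrt m\,\delta_s(x)$ with probability at least $1-e^{-m/2}$. This proves Theorem \ref{thm:fixed}.\qed

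\subsection{Proof of Theorem \ref{thm:btaf} (Diagonal Screening)}\label{app:btaf}
Let $\epsilon=\rho^2/24$, $c_*=\min\{\rho/8,\beta(\epsilon)/4\}$ and $c_1=\min\{c_*/8,\epsilon/4\}$. We work on the events of \eqref{rip} with $\theta=c_*$, of Lemma \ref{lem:raic}, and of Lemma \ref{lem:regular} with $p=r=1$.

\paragraph{Sums of diagonal entries.} For $J\subset[n]$ of size $s$, put $Q_i=(\|(a_i)_J\|_2^2-s)/\sqrt s$ and
\[
Z_J=\sup_{u\in4\cK}\Big|\frac1m\sum_i\phi(a_i^\top u)Q_i-\E[\phi(a_1^\top u)Q_1]\Big| .
\]
The $Q_i$ have sub-exponential norm $O(1)$. Let $\zeta=\sum_i\varepsilon_iQ_ia_i$, with independent random signs $\varepsilon_i$. We symmetrize and apply the contraction principle \cite[Theorem 4.12]{LT} to the maps $t\mapsto Q_i\phi(t/Q_i)$, which are $1$-Lipschitz and vanish at zero. This gives $\E Z_J\le16\,\E\|\zeta\|_{2,s}/m$. We have $\E\|\zeta_J\|_2^2\lesssim ms$. Given the signs and the $Q_i$, the entries of $\zeta$ outside $J$ are i.i.d.\ $N(0,\sum_iQ_i^2)$. Hence
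\[
\E Z_J\lesssim\sqrt{s\log(en/s)/m}.
\]

Reveal the rows one at a time. Since $0\le\phi\le2$, the $i$th Doob martingale difference of $mZ_J$ is at most $2|Q_i|+2\E|Q_i|$ in magnitude. Its conditional moment generating function at $\theta$ is therefore at most $e^{C\theta^2}$ for $|\theta|\le c$. It follows that $Z_J\le\E Z_J+C(\sqrt{t/m}+t/m)$ with probability at least $1-e^{-t}$. Take $t=c'm/s$ with $c'$ small, and a union bound over $J$. For $m\gtrsim s^2\log(en/s)$, with probability at least $1-e^{-cm/s}$,
\begin{equation}\label{diag}
16\sqrt s\,\max_JZ_J\le\epsilon/2 .
\end{equation}

\paragraph{Initialization and refinement.} The case $x=0$ is trivial, so let $\|x\|_2=1$ and $z=x_{[s]}$. As before, $\nu(y,z)\le2\tau_s(x)$. If $\tau_s(x)>c_1$, Lemma \ref{lem:refine}(a) proves the claim.

Otherwise $\nu(y,z)<c_*\|z\|_2$. By Lemma \ref{lem:refine}(b), $\lambda\in[1/2,2]$ and $M_w-\bar z\bar z^\top$ is $\epsilon$-regular. By \eqref{tau}, $x/\lambda\in4\cK$, so \eqref{pop} gives
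\[
\Big|\gamma_1\sum_{j\in J}(M_w)_{jj}-\gamma_\lambda\|x_J\|_2^2\Big|\le\sqrt s\,Z_J\qquad\text{for all }|J|=s .
\]
The selected set $\mathcal I$ maximizes this diagonal sum. By \eqref{diag} and $\gamma_\lambda>1/8$, we have $\|x_{\mathcal I}\|_2^2\ge\|z\|_2^2-\epsilon/2$. Therefore
\[
\|\bar z_{\mathcal I}\|_2^2\ge\|x_{\mathcal I}\|_2^2-\delta_s(x)^2\ge1-2c_1^2-\epsilon/2\ge1-\epsilon .
\]
Using condition (i) twice, as in Appendix \ref{app:screen}, the top eigenvector satisfies $\langle\hat v,\bar z\rangle^2\ge1-3\epsilon$. Thus $\dist(\hat v,\bar z)\le\sqrt{6\epsilon}=\rho/2$, and Lemma \ref{lem:refine}(c) finishes the proof.\qed

\subsection{Proof of Theorem \ref{thm:lower} (Local Statistics)}\label{app:lower}
Norms and inner products of functions are taken in $L^2(\mathsf Q)$.

\paragraph{Marginal likelihood ratios.} Let $|T|\le r$, and fix $x$ in the support of the prior. Then $\|x_T\|_2<1$. By Mehler's formula, the law of $((a_i)_T,g)$ with $g=a_i^\top x$ has density
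\[
\sum_{j\ge0}\|x_T\|_2^j\,\mathrm h_j\big(a_i^\top x_T/\|x_T\|_2\big)\,\mathrm h_j(g)
\]
relative to the product of its marginals. Here the $\mathrm h_j$ are the orthonormal Hermite polynomials, and the density is $1$ if $x_T=0$. Passing from $g$ to $|g|$ deletes the odd terms. Recall that $\E[\mathrm h_j(a_i^\top u)\mathrm h_j(a_i^\top u')]=\langle u,u'\rangle^j$ for unit $u,u'$. The likelihood ratio $\Lambda_T$ of $(A_T,y)$ under $\mathsf P$ relative to $\mathsf Q$ therefore exists and satisfies
\begin{equation}\label{lr}
\|\Lambda_T\|^2=\E_{x,x'}\big(1-\langle x_T,x_T'\rangle^2\big)^{-m},
\end{equation}
where $x'$ is an independent copy of $x$.

\paragraph{Orthogonal decomposition.} Let $\Pi_U=\E_{\mathsf Q}[\,\cdot\mid A_U,y]$ and $\Delta_T=\sum_{U\subset T}(-1)^{|T\setminus U|}\Pi_U$. Under $\mathsf Q$, the columns and $y$ are independent. Hence the $\Delta_T$ are mutually orthogonal projections, with $\Pi_T=\sum_{U\subset T}\Delta_U$. Put $\hat\Lambda_T=\Delta_T\Lambda_T$. Since $\Pi_U\Lambda_T=\Lambda_U$ for $U\subset T$, we have $\Lambda_T=\sum_{U\subset T}\hat\Lambda_U$, and $\hat\Lambda_\emptyset=1$. Also, $f_T$ is orthogonal to $\hat\Lambda_U$ unless $U\subset T$. Thus $\E_{\mathsf P}f=\sum_T\langle f_T,\Lambda_T\rangle=\langle f,\sum_{|U|\le r}\hat\Lambda_U\rangle$, and
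\begin{equation}\label{cs}
(\E_{\mathsf P}f-\E_{\mathsf Q}f)^2\le\operatorname{Var}_{\mathsf Q}(f)\sum_{1\le|T|\le r}\|\hat\Lambda_T\|^2 .
\end{equation}

\paragraph{Bounding the components.} Let $|T|=\ell\in[r]$. We have $\|\hat\Lambda_T\|^2=\sum_{U\subset T}(-1)^{|T\setminus U|}\|\Lambda_U\|^2$. Expand \eqref{lr} as a power series in $b_j=x_jx_j'$, which converges absolutely because $\ell<s$. The alternating sum keeps exactly the monomials that contain every $b_j$ with $j\in T$. Such a monomial has mean zero unless all its exponents are even. In that case its degree is $2d\ge2\ell$, and its mean is at most $(s/n)^{2\ell}s^{-2d}$. Therefore, for $\omega\ge1$ with $\omega\ell^2/s^2\le1/2$,
\[
\|\hat\Lambda_T\|^2\le\Big(\frac sn\Big)^{2\ell}\sum_{d\ge\ell}\binom{m+d-1}{d}\Big(\frac\ell s\Big)^{2d}\le\Big(\frac sn\Big)^{2\ell}\omega^{-\ell}\Big(1-\frac{\omega\ell^2}{s^2}\Big)^{-m}.
\]
Set $\mu=n\ell/s^2$ and $\omega=(1+1/\mu)/(2\epsilon)$. This is allowed, since $\omega\ell^2/s^2=(\ell^2/s^2+\ell/n)/(2\epsilon)\le1/2$. As $\psi$ is increasing, $m\le\epsilon\psi(s^2/\ell)$, that is, $m\ell/s^2\le\epsilon\log(1+\mu)$. Hence
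\[
(1-\omega\ell^2/s^2)^{-m}\le e^{2m\omega\ell^2/s^2}\le e^{\ell(1+1/\mu)\log(1+\mu)}\le(e(1+\mu))^\ell .
\]
Finally, $\binom n\ell(s/n)^{2\ell}\le(e/\mu)^\ell$. Multiplying these bounds gives $\sum_{|T|=\ell}\|\hat\Lambda_T\|^2\le(2e^2\epsilon)^\ell\le(15\epsilon)^\ell$. The sum in \eqref{cs} is thus at most $30\epsilon$.\qed

\section{Proof for One-Bit Compressed Sensing}\label{app:onebit}
We use the moment form of Bernstein's inequality \cite[Theorem 2.10]{BLM}. If the $X_i$ are i.i.d.\ with $\E|X_i|^j\le j!\,C^j\eta$ for all integers $j\ge2$, then with probability at least $1-2e^{-t}$,
\begin{equation}\label{bern}
\Big|\frac1m\sum_iX_i-\E X_1\Big|\lesssim\sqrt{\eta t/m}+t/m .
\end{equation}

\subsection{A Convex Majorant for Sign Changes}
For $\eta>0$ and real $g,b$, put $\varrho=\max\{1,|g|/\eta\}$ and
\[
F_\eta(g,b)=\one(|g|\le\eta)+\varrho^{-3/2}b^2+(|b|-\sqrt\varrho)_+ .
\]
This function is convex in $b$.

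\begin{lem}\label{lem:major}
For all real $g,b,b'$,
\begin{equation}\label{major}
\one(|g|\le\eta|b|)\,|b'|\le F_\eta(g,b)+F_\eta(g,b').
\end{equation}
If $\|q\|_2=1$ and $\|v\|_2\le2$, then $\E F_\eta(a_i^\top q,a_i^\top v)^j\le j!\,C^j\eta$ for all integers $j\ge1$.
\end{lem}
\begin{proof}
We have $|b'|\le\sqrt\varrho+(|b'|-\sqrt\varrho)_+$. If $|g|\le\eta$, then $\sqrt\varrho=1$. If $\eta<|g|\le\eta|b|$, then $\varrho\le|b|$, so $\sqrt\varrho\le\varrho^{-3/2}b^2$. This proves \eqref{major}.

For $g=a_i^\top q$ and $b=a_i^\top v$, we have $|b|\le2(|g|+|g'|)$, with $g'$ standard normal and independent of $g$. Let $\varphi$ be the standard normal density. Since $\int_\R\varrho^{-3/2}\,dg=6\eta$, for $\ell\ge1$,
\[
\E[\varrho^{-3/2}|b|^\ell]\le4^\ell\cdot6\eta\,\Big(\sup_t|t|^\ell\varphi(t)+\E|g'|^\ell\Big)\le\eta(C\ell)^{\ell/2}.
\]
The moment bound now follows from $F_\eta^j\le3^j[\one(|g|\le\eta)+\varrho^{-3/2}(|b|^{2j}+|b|^{j+3})]$.
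\end{proof}

\subsection{Proof of Theorem \ref{thm:onebit} (Instance Optimal One-Bit Recovery)}
Let $D=s\log(emn/s^2)$ and $\kappa=20D/m$. Let $\mathcal N$ and $\mathcal V$ be sparse nets of $\Sigma^{n,*}_s$ with radii $s/m$ and $1/2$. Each has at most $e^{3D}$ points. Moreover, $\|b\|_{2,s}\le2\max_{v\in\mathcal V}\langle b,v\rangle$ for all $b$, so $\cK\subset\conv(2\mathcal V)$. We shall use the fact that $\sign(a_i^\top x)\ne\sign(a_i^\top q)$ implies $|a_i^\top q|\le|a_i^\top(x-q)|$.

\paragraph{From a signal to the net.} Apply \eqref{bern} with $t=\eta m$ to $F_\eta(a_i^\top q,a_i^\top v)$, for all $q\in\mathcal N$, $v\in2\mathcal V$ and $\eta\in\{2^\ell\kappa:\ell=0,1,\dots\}$. The total failure probability is at most $2e^{6D}\sum_\ell e^{-20\cdot2^\ell D}\le Ce^{-D}$. By Lemma \ref{lem:major} and convexity, for all these $q$ and $\eta$,
\begin{equation}\label{Fsum}
\sup_{v\in\cK}\frac1m\sum_iF_\eta(a_i^\top q,a_i^\top v)\lesssim\eta .
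\end{equation}
For $x\in\mathbb S^{n-1}$, let $q_x\in\mathcal N$ be a net point for $x_{[s]}/\|x_{[s]}\|_2$. By \eqref{tau} and $1-\|x_{[s]}\|_2\le\tau_s(x)$, we have $x-q_x\in(2\tau_s(x)+\kappa)\cK$. Thus $x-q_x=\eta v$ for some $v\in\cK$ and some dyadic value $\eta\le2(2\tau_s(x)+\kappa)$. By \eqref{major} and \eqref{Fsum},
\[
\|\Phi(x)-\Phi(q_x)\|_{2,s}\le\sup_{v'\in\Sigma^{n,*}_s}\frac{\sqrt{2\pi}}m\sum_i\one\big(|a_i^\top q_x|\le\eta|a_i^\top v|\big)|a_i^\top v'|\lesssim\eta .
\]
Therefore
\begin{equation}\label{tonet}
\|x-q_x\|_2+\|\Phi(x)-\Phi(q_x)\|_{2,2s}\lesssim\kappa+\tau_s(x),\qquad\forall x\in\mathbb S^{n-1}.
\end{equation}

\paragraph{Pairs in the net.} For distinct $q,q'\in\mathcal N$ and $v\in\mathcal V$, let
\[
X_i=\sqrt{\pi/2}\,\big(\sign(a_i^\top q)-\sign(a_i^\top q')\big)a_i^\top v,\qquad\text{so that}\quad\E X_i=\langle q-q',v\rangle .
\]
Apply Lemma \ref{lem:major} with $\eta=\|q-q'\|_2$, $g=a_i^\top q$, $b=a_i^\top(q'-q)/\eta$ and $b'=a_i^\top v$. It gives $\E|X_i|^j\le j!\,C^j\eta$. Use \eqref{bern} with $t=20D$ and a union bound over at most $e^{9D}$ triples. With probability at least $1-2e^{-D}$,
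\begin{equation}\label{onnet}
\|q-q'-\Phi(q)+\Phi(q')\|_{2,2s}\le C\sqrt{\kappa\|q-q'\|_2}+C\kappa\le\tfrac1{10}\|q-q'\|_2+C'\kappa
\end{equation}
for all $q,q'\in\mathcal N$.

\paragraph{Convergence.} Each iterate lies in $\Sigma^{n,*}_s$, so $\tau_s(x_t)=0$. Apply \eqref{tonet} to $x_t$ and $x$, and \eqref{onnet} to their net points. This yields
\[
\|b_t-x\|_{2,2s}\le\tfrac1{10}\|x_t-x\|_2+C(\kappa+\tau_s(x)).
\]
As in \cite[Theorem 2.2]{CM}, the inequalities \eqref{ht} then give
\[
\|x_{t+1}-x\|_2\le2\|H_s(b_t)-x\|_2\le4\|b_t-x\|_{2,2s}+6\delta_s(x)\le\tfrac25\|x_t-x\|_2+C(\kappa+\tau_s(x)).
\]
Iterating from $\|x_0-x\|_2\le2$ proves the theorem.\qed

\end{document}
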